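\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{notation*}{Notation}
\newtheorem{innercustom}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustom{#1}\innercustom}{\endinnercustom}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Rad}{Rad}
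\DeclareMathOperator{\st}{st}

\title{Definably connected groups definable in real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the definably connected groups definable in an arbitrary real closed field, and their definable homomorphisms, in terms of algebraic groups. First we show that the o-minimal universal cover of every such group $G$ is an open locally definable subgroup of the o-minimal universal cover of an algebraic group. This was known for definably compact $G$. We then determine which subgroups and which covering kernels occur. Over the reals this answers a question of Pillay: we decide which quotients of the universal cover of a real algebraic group carry a compatible Nash structure. Finally, we find the exact range of Barriga's theorem. A local isomorphism from $G$ to an algebraic group can be defined on a set containing $G^{00}$ if and only if $G$ has a definable linear Levi subgroup.
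\end{abstract}

\maketitle

\section{Introduction}

A group is definable in a real closed field $R$ when its underlying set and its multiplication are semialgebraic. The $R$-points of algebraic groups are the first examples. Finite covers, such as the double cover of $\mathrm{SL}_2(R)$, and quotients by lattices, such as $[0,1)$ with addition modulo $1$, give others. Conversano and Pillay \cite[Example 2.10]{CP12} showed that these two constructions can be intertwined. Near the identity, however, all such groups are algebraic.

\begin{fact}[{\cite[Thm. A]{HP94}, \cite[\S2]{HP11}}]\label{F:HP}
Let $G$ be a definably connected group definable in a real closed field $k$. There are a connected $k$-algebraic group $H$ and a Nash diffeomorphism $\phi$ between open neighborhoods of the identity in $G$ and in $H(k)$ such that $\phi(xy)=\phi(x)\phi(y)$ whenever $x,y,xy$ lie in the domain of $\phi$.
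\end{fact}

Hrushovski and Pillay \cite[\S1]{HP11} proposed to describe all semialgebraic groups over real closed fields by basic constructions starting from algebraic groups. Fact \ref{F:HP} does not suffice for this. Over a non-archimedean field the domain of $\phi$ may generate only an infinitesimal subgroup of $G$.

Barriga \cite[Thm. 5.1]{Ba17} proved that if $G$ is definably compact, then the domain can be taken to contain $G^{00}$, the smallest type-definable subgroup of bounded index. She deduced that the o-minimal universal cover of $G$ embeds in that of $H(R)^0$, first for definably compact abelian groups \cite{Ba20} and then for all definably compact groups \cite{Ba21}. The latter paper also describes the universal cover of a general abelian group as an extension of such subgroups. Montenegro, Onshuus and Simon \cite{MOS} extended the local theorem, with a finite-to-one homomorphism, to definably amenable groups, and showed that torsion-free groups are algebraic.

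Over $\RR$, the affine Nash groups were described in \cite{HP11}. The commutative Nash groups were classified by Bao, Chen and Hu \cite{BCH}, after the one-dimensional case \cite{MS}. Pillay \cite[\S2.2]{Pi21} asked which quotients of the universal cover of a real algebraic group have a compatible Nash structure, and reported an unpublished solution of the commutative case with Starchenko. A related problem, the description of the Lie groups isomorphic to a group definable in some o-minimal expansion of $\RR$, is solved in \cite{COP}.

Throughout the paper $R$ is a sufficiently saturated real closed field and $k$ is a small real closed subfield. Any real closed field can serve as $k$. For a connected algebraic group $H$, not necessarily linear, we write $H^+=H(R)^0$, and $\wt H$ denotes the o-minimal universal cover of $H^+$. Our first result needs no compactness, commutativity or amenability.

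\begin{customthm}{\ref{T:embed}}
Let $G$ be a definably connected group definable over $k$. There are a connected $k$-algebraic group $H$, a connected open locally definable subgroup $\cW\le\wt H$, and a lattice $\Gamma$ of $\cW$, central in $\wt H$, such that $\wt G\cong\cW$ and $G\cong\cW/\Gamma$ over $k$.
\end{customthm}

Next we determine $\cW$ and $\Gamma$. The group $\cW$ is always the preimage of a subgroup of $\wt{H/N}$ generated by a definably compact set, where $N\supseteq[H,H]$ is a connected algebraic subgroup with split radical. Moreover, $\cW$ can be recovered from $N$ and $\Gamma$. We call the triples $(H,N,\Gamma)$ that occur \emph{data}. They are described in Definition \ref{D:datum} and Proposition \ref{P:lattices}.

\begin{customthm}{\ref{T:class}}
The assignment $(H,N,\Gamma)\mapsto\cW/\Gamma$ is an equivalence from the category of data over $k$ to the category of definably connected groups definable over $k$, with $k$-definable homomorphisms.
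\end{customthm}

Over $\RR$ the conditions on a datum become linear algebra, and Theorem \ref{T:nash} answers Pillay's question. Over a non-archimedean field we obtain all the lattices from semialgebraic generating sets, but we give no test in coordinates for whether a given tuple generates one. Examples \ref{E:lattices} show that linear independence of logarithms is not such a test.

Finally, the classification gives the exact hypothesis under which the conclusion of \cite[Thm. 5.1]{Ba17} holds.

\begin{customthm}{\ref{T:G00}}
For a definably connected group $G$ definable in $R$ the following are equivalent.
\begin{enumerate}[(i)]
\item There are a connected $R$-algebraic group $H$ with $\dim H=\dim G$, a definable set $X$ with $G^{00}\subseteq X\subseteq G$, and a definable homeomorphism $\phi:X\to\phi(X)\subseteq H(R)$ such that $\phi$ and $\phi^{-1}$ are local homomorphisms.
\item $G$ has a definable linear Levi subgroup.
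\end{enumerate}
\end{customthm}

The proofs start from Fact \ref{F:HP} and enlarge the domain of $\phi$ by algebraic continuation. The idea of taking the closure of the germ of $\phi$ comes from \cite{HP11}, where it is applied to affine Nash groups. A general semialgebraic group has too few global Nash functions for that argument, so we work in one chart at a time and glue on the universal cover.

\subsection{The structure of the paper}
Section \ref{S:2} collects the results we quote. Theorem \ref{T:embed} is proved in Section \ref{S:3}. Section \ref{S:4} studies lattices in covers of commutative algebraic groups, and Section \ref{S:5} contains the classification. We apply it to Nash groups in Section \ref{S:6} and to local homomorphisms in Section \ref{S:7}.

\begin{notation*}
For definable sets, ``connected'' means definably connected. We abbreviate ``locally definable'' to ``ld''. Lie algebras are denoted by the corresponding Gothic letters. $\Rad H$ is the largest connected solvable normal subgroup of an algebraic group $H$.
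\end{notation*}

\section{Preliminaries}\label{S:2}

A group definable over $k$ is a Nash group over $k$, with finitely many charts (\cite{Pi88}, \cite[\S1]{HP11}). Topological and differential notions refer to this structure. A map $\phi$ defined on a neighborhood $X$ of the identity is a \emph{local homomorphism} if $\phi(xy)=\phi(x)\phi(y)$ whenever $x,y,xy\in X$.

\subsection{Locally definable groups}
An \emph{ld group} is a countable directed union of definable sets, on each of which the group operations are definable. A subgroup is \emph{compatible} if it meets every definable subset in a definable set. We use saturation freely. For example, if $f$ is a surjective ld homomorphism, then every definable subset of the target is the image of a definable set. If in addition $\ker f$ is definable, then preimages of definable sets are definable.

\begin{dfn}
A subgroup $\Gamma$ of an ld group $\cU$ is \emph{discrete} if it meets every definable subset of $\cU$ in a finite set. It is a \emph{lattice} if moreover $\cU=K\Gamma$ for some definable $K\subseteq\cU$.
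\end{dfn}

The quotient by a normal lattice is a definable group. A discrete subgroup that is ld over $k$ consists of $k$-points.

\begin{fact}[\cite{BO,DK,Ed05,EE,EP}]\label{F:ld}
Let $\cU$ be a connected ld group.
\begin{enumerate}[(i)]
\item An ld subgroup of countable index in an ld group is compatible, and the identity component is the smallest such subgroup. In particular, $\cU$ has no proper ld subgroup of countable index.
\item A locally constant ld map on $\cU$ is constant. Every ld homomorphism on $\cU$ is smooth and is determined by its differential.
\item Quotients by compatible normal subgroups are ld groups. A surjective ld homomorphism with discrete kernel is an ld covering.
\item There is a universal covering homomorphism $p:\wt\cU\to\cU$, with countable central kernel $\pi_1(\cU)$. Paths and homotopies lift along ld coverings, as do continuous ld maps from simply connected ld spaces. A connected covering of a simply connected group is an isomorphism.
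\item If $G$ is connected and definable over $k$, then $\wt G$ is ld over $k$. If $k=\RR$, then $\wt G(\RR)$ is the topological universal cover of $G(\RR)$.
\end{enumerate}
\end{fact}

By (ii), an element of $\cU$ that centralizes an open subgroup is central.

\subsection{Definable groups}

\begin{fact}\label{F:def}
\begin{enumerate}[(i)]
\item A torsion-free definable group is connected, solvable and definably contractible, and its definable quotients are torsion-free \cite{PS05}. A nontrivial definably compact group has torsion \cite{EO}.
\item Let $C$ be a connected definably compact abelian group of dimension $d$. Then $C$ is divisible, $\pi_1(C)\cong\ZZ^d$, and $C[m]\cong(\ZZ/m)^d$ \cite{EO}. A definable subset containing all torsion points is generic, that is, finitely many translates of it cover $C$.
\item A connected definable group $G$ has a largest normal torsion-free definable subgroup $T$. The solvable radical of $G/T$ is definably compact and central \cite[Prop. 2.2]{CP12}, and its Lie algebra is the radical of the Lie algebra of $G/T$ \cite{PPS00}.
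\end{enumerate}
\end{fact}

The last assertion of (ii) is a known consequence of compact domination \cite{HPP}. Indeed, a generic set contains a coset of $C^{00}$ \cite[Prop. 2.1]{Be09}, and so contains the preimage of a nonempty open subset of the torus $C/C^{00}$. As $C^{00}$ is divisible \cite{BOPP}, the set contains a torsion point. Now use that every definable set or its complement is generic \cite[Thm. 3.7]{PP}. Centrality in (iii) follows from (ii): the radical is abelian, and a connected group acts trivially on its finite torsion subgroups.

\subsection{Algebraic groups}
We use the standard structure theory in characteristic zero. In particular, $[H,H]$ is linear and $[H,\Rad H]$ is unipotent for every connected algebraic group $H$.

A connected $k$-algebraic group $B$ is called \emph{split} if it is linear and triangularizable over $k$. This holds if and only if $B^+$ is torsion-free. Indeed, in that case Fact \ref{F:def}(i) shows that $B$ is solvable and has no nontrivial abelian variety or anisotropic torus as a quotient. For split $B$ we have $\wt B=B^+$.

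\begin{fact}\label{F:ss}
If $S$ is a connected semisimple algebraic group, then $S^+$ is perfect \cite[\S3]{HPP}. If $S$ is adjoint and $R$-simple and $S^+$ is not definably compact, then $S^+$ is simple as an abstract group \cite[\S6]{PPS02}.
\end{fact}

\begin{fact}[{\cite[Fact 1.3, Thm. 4.5 and its proof]{BEP}}]\label{F:BEP}
Let $A$ be a connected commutative $R$-algebraic group. Every connected subgroup of $\wt A$ generated by a definable set has a lattice.
\end{fact}

\section{Extending local homomorphisms to the universal cover}\label{S:3}

\begin{prop}\label{P:extend}
Let $G$ be a connected definable group, $H$ an algebraic group, and $\phi:U\to H(R)$ a Nash local homomorphism on an open neighborhood $U$ of the identity $e$ of $G$. Suppose all are defined over $k$. There is a unique ld homomorphism $\Phi:\wt G\to H(R)$ that agrees with $\phi\circ p$ near the identity, and it is defined over $k$.
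\end{prop}

\begin{proof}
Call a definable map $f$ from an open subset of $G$ to $H(R)$ a \emph{solution} if, for every $x$ in its domain,
\[
f(y)=f(x)\,\phi(x^{-1}y)\qquad\text{for all $y$ near $x$.}
\]
For $x\in G$ and $h\in H(R)$, the map $f_{x,h}(y)=h\,\phi(x^{-1}y)$ is a solution on $xU$. If $f$ is a solution, so is $y\mapsto h f(g^{-1}y)$, for any $g\in G$ and $h\in H(R)$. If $f$ and $f'$ are solutions, then $f'(y)f(y)^{-1}$ is locally constant where it is defined.

\begin{claim}\label{C:cover}
$G$ is covered by finitely many connected open definable sets, each of which is the domain of a solution.
\end{claim}

\begin{proof}
Let $n=\dim G$, and let $V\subseteq R^n$ be a connected chart of $G$. Embed $H(R)$ as a Nash submanifold of some $R^m$ \cite[Thm. 3.4.4]{BCR}. Fix $x_0\in V$, and let $Z\subseteq R^{n+m}$ be the Zariski closure of the graph of $f_{x_0,1}$ over $V\cap x_0U$. Then $\dim Z=n$. Put
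\[
E=\{(x,h)\in V\times H(R):(y,f_{x,h}(y))\in Z\text{ for all $y$ near $x$}\}.
\]
This is a nonempty definable subset of $Z$.

For $x\in V$, let $V_x$ be the connected component of $x$ in $V\cap xU$. The graphs of the maps $f_{x,h}|_{V_x}$, for $h\in H(R)$, partition $V_x\times H(R)$. If one of these graphs meets $E$, then a nonempty open piece of it lies in $Z$. By the identity principle for Nash functions \cite[Ch. 8]{BCR}, the whole graph lies in $Z$, and hence in $E$. Writing $E_x$ for the fiber of $E$ over $x$, we get
\begin{equation}\label{E:sheets}
E\cap(V_x\times H(R))=\bigsqcup_{h\in E_x}\operatorname{graph}(f_{x,h}|_{V_x}).
\end{equation}
Thus $n+\dim E_x\le\dim Z=n$ whenever $E_x\neq\emptyset$, so every $E_x$ is finite. By \eqref{E:sheets} the definable function $x\mapsto|E_x|$ is locally constant. It is therefore constant and positive on $V$.

Choose a definable section of $E\to V$. It is continuous on an open definable $V'\subseteq V$ with $\dim(V\setminus V')<n$, and by \eqref{E:sheets} it is a solution on $V'$. Do this for finitely many connected charts covering $G$. The union of the resulting sets $V'$ has a complement of dimension less than $n$, so finitely many left translates of it cover $G$ \cite[Lemma 2.4]{Pi88}. Translate the solutions and pass to connected components.
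\end{proof}

Let $f_i:O_i\to H(R)$, $1\le i\le r$, be the solutions given by Claim \ref{C:cover}. We may assume that $e\in O_1$ and $f_1(e)=1$. The definable locally constant maps $f_if_j^{-1}$ take finitely many values. These generate a countable subgroup $\Delta\le H(R)$. Let $\mathcal E$ be the union of the graphs of the maps $\delta f_i$, for $\delta\in\Delta$ and $i\le r$, regarded as an ld space with these graphs as charts. The projection $\mathcal E\to G$ is an ld covering, trivial over each $O_i$.

Lift $p$ to an ld map $\wt G\to\mathcal E$ sending the identity to $(e,1)$, and let $\Phi$ be its second coordinate. Then $\Phi(y)=\Phi(x)\phi(p(x^{-1}y))$ for $y$ near $x$. For fixed $g\in\wt G$, the ld map $y\mapsto\Phi(gy)\Phi(y)^{-1}$ is therefore locally constant, and so is constantly $\Phi(g)$. Hence $\Phi$ is a homomorphism. Uniqueness follows from Fact \ref{F:ld}(ii), and it implies that $\Phi$ is defined over $k$.
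\end{proof}

\begin{rem}
The hypothesis on the target cannot be dropped. The obvious local isomorphism from $(R,+)$ to $([0,1),+_{\mathrm{mod}\,1})$ does not extend to a definable homomorphism.
\end{rem}

\begin{lem}\label{L:inj}
Let $G$ and $L$ be connected definable groups, and $\Psi:\wt G\to\wt L$ an ld homomorphism. If $d\Psi$ is injective and its image is an ideal, then $\Psi$ is injective.
\end{lem}

\begin{proof}
The analogous statement for real Lie groups holds because a connected normal Lie subgroup of a simply connected Lie group is closed and simply connected \cite[Thm. 3.18.2]{Va}. We transfer it one path at a time.

Realize $G$ and $L$ as definable subsets of unit cubes, with the induced topology \cite[Ch. 10]{vdD}. Let $g\in\ker\Psi$, and let $\wt c$ be a definable path from the identity to $g$. Let $c$ and $c'$ be the projections of $\wt c$ and $\Psi\circ\wt c$ to $G$ and $L$. Then $c'$ is a loop and has a definable null-homotopy $h$. Let $\psi$ be a definable local homomorphism from $G$ to $L$ induced by $\Psi$.

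Let $t_*$ be a tuple of parameters for all these objects, including finite atlases of $G$ and $L$. The following conditions on a parameter $t$ are first order:
\begin{itemize}
\item $G_t$ and $L_t$ are $C^2$ groups inside the unit cubes, with the induced topology;
\item $\psi_t$ is a $C^2$ local homomorphism whose differential is injective and has an ideal as its image;
\item $c_t$ and $c'_t$ are paths starting at the identity, and for every $s$ we have $c'_t(u)=c'_t(s)\psi_t(c_t(s)^{-1}c_t(u))$ for $u$ near $s$;
\item $c'_t$ is a loop and $h_t$ is a null-homotopy of it.
\end{itemize}
They define a $\emptyset$-definable set $T$ containing $t_*$. For real $t\in T$, the Lie group statement shows that $c_t$ is a null-homotopic loop in $G_t(\RR)$. It is then semialgebraically null-homotopic \cite{DK}. In particular, by completeness of the theory, $c_t$ is a loop for all $t\in T$.

By semialgebraic triviality and the theorem on fiberwise continuity \cite[Chs. 9 and 6]{vdD}, $t_*$ lies in a $\emptyset$-definable cell $T_0\subseteq T$ over which the family $(G_t)$ is trivial and $(t,s)\mapsto c_t(s)$ is continuous. Join $t_*$ by a definable path in $T_0$ to a real algebraic point $t_0$. The trivialization gives a definable homeomorphism $G\to G_{t_0}$ carrying $c$ to a loop freely homotopic to $c_{t_0}$. The loop $c_{t_0}$ is definably null-homotopic over $\RR$, and so also over $R$. Hence $c$ is null-homotopic, $\wt c$ is a loop, and $g=1$.
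\end{proof}

\begin{thm}\label{T:embed}
Let $G$ be a connected group definable over $k$. There are a connected $k$-algebraic group $H$, a connected open ld subgroup $\cW\le\wt H$, and a lattice $\Gamma$ of $\cW$, central in $\wt H$, such that $\wt G\cong\cW$ and $G\cong\cW/\Gamma$ over $k$. One can take any pair $H,\phi$ as in Fact \ref{F:HP}, and the isomorphism $\wt G\to\cW$ then lifts $\phi$.
\end{thm}

\begin{proof}
Extend $\phi$ to $\Phi:\wt G\to H^+$ by Proposition \ref{P:extend}, and lift $\Phi$ to an ld homomorphism $\wt G\to\wt H$. Its differential is bijective, so its image $\cW$ is open. It is injective by Lemma \ref{L:inj}. The image $\Gamma$ of $\pi_1(G)$ is a lattice in $\cW$. It centralizes $\cW$, so it is central in $\wt H$.
\end{proof}

We end this section with two lemmas on the functor $H\mapsto\wt H$.

\begin{lem}\label{L:exact}
An isogeny $H\to Q$ of connected algebraic groups induces an isomorphism $\wt H\to\wt Q$. An exact sequence $1\to N\to H\to Q\to1$ of connected algebraic groups induces an exact sequence $1\to\wt N\to\wt H\to\wt Q\to1$.
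\end{lem}

\begin{proof}
In both cases $H^+\to Q^+$ is onto, by dimension. So the image of $\wt H$ has countable index in $\wt Q$, and therefore equals $\wt Q$. Lemma \ref{L:inj} finishes the first case, and shows that $\wt N\to\wt H$ is injective in the second. The image of $\wt N$ has countable index in the kernel of $\wt H\to\wt Q$, so it is the identity component of that kernel. Then $\wt H/\wt N\to\wt Q$ is a connected covering, hence an isomorphism.
\end{proof}

\begin{rem}\label{R:covers}
(i) If $A$ is connected and commutative, multiplication by $m\ge1$ is an isogeny. So $\wt A$ is a $\QQ$-vector space.

(ii) If $S$ is connected and semisimple, then $Z(\wt S)$ is the kernel of the covering $\wt S\to(S/Z(S))^+$, so it is a lattice. The commutator subgroup of $\wt S$ is ld and maps onto $S^+$, by Fact \ref{F:ss}. Hence $\wt S$ is perfect.
\end{rem}

Let $H$ and $H'$ be connected $k$-algebraic groups. We call a linear map $f:\fr h\to\fr h'$ \emph{algebraic} if its graph is the Lie algebra of a connected $k$-algebraic subgroup of $H\times H'$.

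\begin{lem}\label{L:alg}
Every algebraic map $f$ is the differential of a unique ld homomorphism $\wt f:\wt H\to\wt{H'}$, which is defined over $k$. Conversely, let $\cW\le\wt H$ be a connected open ld subgroup and $u:\cW\to\wt{H'}$ an ld homomorphism, both over $k$. Then $f=du$ is algebraic and $u=\wt f|_{\cW}$.
\end{lem}

\begin{proof}
Let $E\le H\times H'$ correspond to $f$. The projection $E\to H$ is an isogeny, so we can define $\wt f$ as $\wt H\cong\wt E\to\wt{H'}$.

For the converse we argue as in \cite[\S2]{HP11}. Let $Y_\epsilon\subseteq H(R)\times H'(R)$ be the graph of the local homomorphism induced by $u$, over the $\epsilon$-ball of a chart at the identity. For all small $\epsilon$ the sets $Y_\epsilon$ have the same Zariski closure $E$, and $\dim E=\dim H$. As $Y_\delta Y_\delta^{-1}\subseteq Y_\epsilon$ for small $\delta$, the set $E$ is an algebraic subgroup. Its Lie algebra contains the graph of $du$ and has the same dimension, so they are equal. The group $E^0$ is determined by its Lie algebra, so it is defined over $k$. Finally, $u=\wt f|_\cW$ by Fact \ref{F:ld}(ii).
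\end{proof}

In particular, a composite of algebraic maps is algebraic.

\section{Lattices in covers of commutative algebraic groups}\label{S:4}

\textit{In this section $A$ is a connected commutative $k$-algebraic group of dimension $d$, and $\wt A$ is written additively.}

\begin{dfn}
A \emph{hull} of a subgroup $\Lambda\le\wt A$ is a connected open ld subgroup $\cV\le\wt A$ in which $\Lambda$ is a lattice, and such that $\cV/\Lambda$ is definably compact. We call $\Lambda$ a \emph{semialgebraic lattice} if it has a hull.
\end{dfn}

The next lemma is essentially contained in \cite{EP}. We include a short proof.

\begin{lem}\label{L:st}
Let $\cV$ be a hull of $\Lambda$.
\begin{enumerate}[(i)]
\item $\cV$ is divisible and has no nontrivial definable subgroup, and $\Lambda\cong\ZZ^d$.
\item There is a homomorphism $\st:\cV\to\Lambda\otimes\RR\cong\RR^d$, extending the inclusion of $\Lambda$, such that a set is contained in a definable subset of $\cV$ if and only if its image is bounded.
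\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $C=\cV/\Lambda$. As $C$ is divisible, $m\cV$ has countable index in $\cV$, so $m\cV=\cV$. A definable subgroup of $\cV$ is torsion-free and meets $\Lambda$ trivially. It thus embeds in $C$, and is trivial by Fact \ref{F:def}(i). The group $\Lambda$ is a torsion-free quotient of $\pi_1(C)$, and $\Lambda/m\Lambda\cong C[m]$. So $\Lambda\cong\ZZ^d$.

(ii) Write $\cV=K+\Lambda$ with $K$ definable and $0\in K$. Choose $\rho:\cV\to\Lambda$, equal to the identity on $\Lambda$, with $x-\rho(x)\in K$ for all $x$. The elements $\rho(x+y)-\rho(x)-\rho(y)$ lie in the finite set $(K+K-K)\cap\Lambda$. Hence $\st(x)=\lim_m\rho(mx)/m$ exists, and defines a homomorphism at bounded distance from $\rho$. If $X$ is definable, then $\rho(X)\subseteq(X-K)\cap\Lambda$ is finite. If $\st(X)$ is bounded, then $\rho(X)$ is finite and $X\subseteq K+\rho(X)$.
\end{proof}

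\begin{lem}\label{L:hull}
Let $\cV\le\wt A$ and $\cV'\le\wt{A'}$ be hulls of $\Lambda$ and $\Lambda'$, and let $f:\wt A\to\wt{A'}$ be an ld homomorphism. If $f(\Lambda)\subseteq\cV'$, then $f(\cV)\subseteq\cV'$.
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d$ be a basis of $\Lambda$, and put $P=\{\sum t_i\lambda_i:t_i\in\QQ\cap[0,1]\}$. Both $\cV$ and $\cV'$ are $\QQ$-subspaces, so $P\subseteq\cV$ and $f(P)\subseteq\cV'$. By Lemma \ref{L:st}(ii), there are definable sets $X$ and $Y$ with $P\subseteq X\subseteq\cV$ and $f(P)\subseteq Y\subseteq\cV'$.

The image of $X\cap f^{-1}(Y)$ in $\cV/\Lambda$ is definable and contains every torsion point. So it is generic, by Fact \ref{F:def}(ii). The ld subgroup $\cV\cap f^{-1}(\cV')$ contains both $X\cap f^{-1}(Y)$ and $\Lambda$. It therefore has finite index in $\cV$, and so equals $\cV$.
\end{proof}

Taking $f$ to be the identity, we see that a semialgebraic lattice $\Lambda$ has only one hull. We denote it by $\cV_\Lambda$. If $\Lambda\subseteq\wt A(k)$, then $\cV_\Lambda$ is invariant under automorphisms over $k$, so by saturation it is ld over $k$.

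\begin{prop}\label{P:lattices}
\begin{enumerate}[(i)]
\item The hulls of the semialgebraic lattices $\Lambda\subseteq\wt A(k)$ are exactly the groups $\cV=\langle X\rangle$, where $X$ is a $k$-definable, connected, definably compact neighborhood of $0$ in $\wt A$.
\item For such a group $\cV$, the lattices with hull $\cV$ are exactly the subgroups generated by $d$ elements whose images under $\st$ form a basis of $\RR^d$.
\item Suppose $k\subseteq\RR\subseteq R$. A subgroup $\Lambda\le\wt A(k)$ is a semialgebraic lattice if and only if it is a discrete subgroup of rank $d$ of the Lie group $\wt A(\RR)\cong\RR^d$. In that case $\cV_\Lambda\supseteq\wt A(\RR)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cV=\langle X\rangle$ with $X$ as in (i), and let $X_m$ be the $m$-fold sum of $X-X$. By Fact \ref{F:BEP}, $\cV$ has a lattice. For any lattice $\Lambda$ of $\cV$, the quotient $\cV/\Lambda$ is the image of some $X_m$, so it is definably compact. Thus $\cV$ is the hull of each of its lattices. Fix one of them, and the associated map $\st$.

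By Lemma \ref{L:st}(ii), a subgroup is a lattice in $\cV$ if and only if $\st$ maps it isomorphically onto a discrete cocompact subgroup of $\RR^d$. This proves (ii).

For large $m$, finitely many translates of $X_m$ cover any given definable subset of $\cV$. So $X_m+X_m\subseteq X_m+F$ for a finite $F\subseteq X_{3m}$. By model completeness we can take $F\subseteq\cV(k)$. Then $\cV=X_m+\langle F\rangle$, so $\st(F)$ spans $\RR^d$. By (ii), $\cV$ has a lattice of $k$-points.

Conversely, let $\Lambda\subseteq\wt A(k)$ be a semialgebraic lattice. Choose a $k$-definable neighborhood $K\subseteq\cV_\Lambda$ of $0$ that contains a basis of $\Lambda$ and satisfies $K+\Lambda=\cV_\Lambda$. Add finitely many paths to make $K$ connected, and let $X$ be its closure in $\cV_\Lambda$. A definable curve in $X$ has a limit in $\cV_\Lambda/\Lambda$, and hence in $X$, by lifting. So $X$ is definably compact and generates $\cV_\Lambda$. This proves (i).

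For (iii), suppose $\Lambda$ has a hull. Its real points form an open subgroup of the connected group $\wt A(\RR)$, so they are all of $\wt A(\RR)$. Also $\Lambda$ has rank $d$ and meets a neighborhood of $0$ in a finite set. Conversely, let $\Lambda$ be discrete of rank $d$ in $\wt A(\RR)$, and take any $X$ as in (i). By compactness, each $X_m(\RR)$ meets $\Lambda$ in a finite set. For a fixed large $m_0$, each $X_m(\RR)$ is also covered by finitely many $\Lambda$-translates of $X_{m_0}(\RR)$. These statements transfer to $R$, so $\langle X\rangle$ is a hull of $\Lambda$.
\end{proof}

\begin{ex}\label{E:lattices}
(i) The semialgebraic lattices in $R^d$, for $A=\mathbb G_a^d$, are the groups generated by a basis. Indeed, these are the images of $\ZZ^d$ under $\mathrm{GL}_d(R)$. A subgroup of a proper subspace has no hull, by Lemma \ref{L:hull} applied to the quotient map.

(ii) Let $A=\mathbb G_m^2$, so that $\wt A=(R_{>0})^2$, and let $\epsilon>0$ be infinitesimal. The group $\Lambda$ generated by $(2,3)$ and $(1,1+\epsilon)$ is not a semialgebraic lattice.

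Suppose it has a hull $\cV=K\Lambda$. By Lemma \ref{L:hull}, $\cV$ is contained in the hull of $2^\ZZ\times2^\ZZ$. So the logarithm of the standard part is a homomorphism $\ell:\cV\to\RR^2$, bounded on $K$. The group $\ell(\cV)$ lies within bounded distance of the line spanned by $(\log2,\log3)$, hence inside it. By Lemma \ref{L:st}, some definable subset of $\cV$ contains all $(2^t,3^t)$ with $t\in\QQ\cap[0,1]$. Its standard part is infinite, is semialgebraic \cite{MaS}, and lies on the curve $y=x^{\log3/\log2}$. This is impossible, since the exponent is irrational.
\end{ex}

\section{The classification of definably connected semialgebraic groups}\label{S:5}

By a \emph{pair} $(H,N)$ we mean a connected $k$-algebraic group $H$ and a connected $k$-subgroup $N\supseteq[H,H]$ whose radical is split. For a pair we write
\[
B=\Rad N,\qquad S=H/\Rad H,\qquad A=H/N .
\]
Then $B$ is normal in $H$, $S$ is semisimple, and $A$ is commutative. We have $N\cdot\Rad H=H$ and $(N\cap\Rad H)^0=B$, so $H/B\to S\times A$ is an isogeny. Lemma \ref{L:exact} gives an exact sequence
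\begin{equation}\label{E:seq}
1\longrightarrow B^+\longrightarrow\wt H\xrightarrow{\ (\sigma,\alpha)\ }\wt S\times\wt A\longrightarrow1,
\end{equation}
with $\ker\alpha=\wt N$. Note also that $\fr n=\fr b+[\fr h,\fr h]$.

\begin{dfn}\label{D:datum}
A \emph{datum} over $k$ is a triple $(H,N,\Gamma)$, where $(H,N)$ is a pair and $\Gamma\le\wt H(k)$ is central in $\wt H$, such that
\begin{enumerate}[(a)]
\item $\Gamma\cap B^+=1$;
\item $\sigma(\Gamma)$ has finite index in $Z(\wt S)$;
\item $\Lambda=\alpha(\Gamma\cap\ker\sigma)$ is a semialgebraic lattice, and $\alpha(\Gamma)\subseteq\cV_\Lambda$.
\end{enumerate}
We put $\cW=\alpha^{-1}(\cV_\Lambda)$ and $G(H,N,\Gamma)=\cW/\Gamma$.

A \emph{morphism} $(H,N,\Gamma)\to(H',N',\Gamma')$ is an algebraic map $f:\fr h\to\fr h'$ such that $f(\fr n)\subseteq\fr n'$ and $\wt f(\Gamma)\subseteq\Gamma'$.
\end{dfn}

\begin{lem}\label{L:lattice}
Let $(H,N)$ be a pair, $\cV\le\wt A$ a connected open ld subgroup, $\cW=\alpha^{-1}(\cV)$, and $\Gamma\le\cW$ a central subgroup of $\wt H$. Then $\Gamma$ is a lattice in $\cW$ if and only if {\rm(a)} and {\rm(b)} hold and $\Lambda=\alpha(\Gamma\cap\ker\sigma)$ is a lattice in $\cV$. In that case $\cW/\Gamma$ is a connected definable group with universal cover $\cW$.
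\end{lem}

\begin{proof}
Put $\cW_0=\cW\cap\ker\sigma$ and $\Gamma_0=\Gamma\cap\ker\sigma$. The surjections $\cW\to\wt S\times\cV$ and $\cW_0\to\cV$ have the definable kernel $B^+$. So preimages of definable sets under them are definable.

Suppose that $\Gamma$ is discrete and $\cW=K\Gamma$ with $K$ definable. Then $\Gamma\cap B^+$ is finite, hence trivial, and $\Lambda$ is discrete. The set $\sigma(K)\cap Z(\wt S)$ is finite and its $\sigma(\Gamma)$-translates cover $Z(\wt S)$. This gives (b). If $x\gamma\in\cW_0$ with $x\in K$ and $\gamma\in\Gamma$, then $\sigma(\gamma)$ lies in the finite set $\sigma(K)^{-1}\cap Z(\wt S)$. So $\cW_0\subseteq KF\Gamma_0$ for a finite $F\subseteq\Gamma$, and $\cV=\alpha(KF)+\Lambda$.

Conversely, assume the three conditions. The group $\Gamma_0$ is discrete, since $\alpha$ maps it injectively onto $\Lambda$. A definable set meets only finitely many cosets of $\Gamma_0$ in $\Gamma$, since $Z(\wt S)$ is discrete. So $\Gamma$ is discrete. Choose definable sets with $\wt S=K_1\sigma(\Gamma)$ and $\cV=K_2+\Lambda$, and let $K$ be the preimage of $K_1\times K_2$. Multiplying any $w\in\cW$ by an element of $\Gamma$, we can move $\sigma(w)$ into $K_1$. Multiplying further by an element of $\Gamma_0$, we can move $\alpha(w)$ into $K_2$. Thus $\cW=K\Gamma$.

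Finally, $\cW$ is connected, as an extension of $\cV$ by $\wt N$. So the universal cover of $\cW/\Gamma$ maps onto $\cW$. This map is injective by Lemma \ref{L:inj}.
\end{proof}

Hence $G(H,N,\Gamma)$ is a connected group definable over $k$.

\begin{prop}\label{P:surj}
Let $G,H,\cW,\Gamma$ be as in Theorem \ref{T:embed}. There is a subgroup $N$ such that $(H,N,\Gamma)$ is a datum and $\cW=\alpha^{-1}(\cV_\Lambda)$. In particular, $G\cong G(H,N,\Gamma)$.
\end{prop}

\begin{proof}
Identify $\wt G$ with $\cW$ and $\fr g$ with $\fr h$. Let $T$ be the largest normal torsion-free definable subgroup of $G$. It is definable over $k$. As $T$ is simply connected, it lifts isomorphically to a definable subgroup $T'\le\cW$. The map $T'\to H^+$ has finite kernel, so it is injective.

Let $B$ be the Zariski closure of its image. Then $B$ is connected and $\dim B=\dim T$, so the image is $B^+$. Thus $B$ is split, and $T'$ is the copy of $B^+$ in $\wt H$. The Lie algebra $\fr b=\fr t$ is an ideal, so $B$ is normal in $H$. By Fact \ref{F:def}(iii), $\fr h/\fr b$ is reductive. Put $N=B[H,H]$. Then $\fr n/\fr b$ is semisimple, so $\Rad N=B$ and $(H,N)$ is a pair.

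\begin{claim}
$\cW=\alpha^{-1}(\cV)$, where $\cV=\alpha(\cW)$.
\end{claim}

\begin{proof}
The map $\cW\to\wt S/Z(\wt S)=(S/Z(S))^+$ kills $\Gamma$. It therefore induces a definable homomorphism on $G$. Its image is open and definable, so it is onto. Thus $\sigma(\cW)$ has countable index in $\wt S$, and $\sigma(\cW)=\wt S$. Since $\wt S$ is perfect and $\wt A$ is abelian, the commutator subgroup of $(\sigma,\alpha)(\cW)$ is $\wt S\times\{0\}$. Hence $(\sigma,\alpha)(\cW)=\wt S\times\cV$. The claim follows from \eqref{E:seq}, because $B^+\subseteq\cW$.
\end{proof}

The group $\cV$ is connected and open. By Lemma \ref{L:lattice}, conditions (a) and (b) hold and $\Lambda$ is a lattice in $\cV$. With the notation of that lemma, $\cV/\Lambda\cong\cW_0/B^+\Gamma_0$. This group embeds in $\cW/B^+\Gamma=G/T$ as a connected abelian normal definable subgroup. It therefore lies in the radical of $G/T$, and is definably compact. So $\cV=\cV_\Lambda$, and (c) holds.
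\end{proof}

\begin{thm}\label{T:class}
The assignment $(H,N,\Gamma)\mapsto G(H,N,\Gamma)$ is an equivalence from the category of data over $k$ to the category of connected groups definable over $k$, with $k$-definable homomorphisms. A homomorphism corresponds to its differential.
\end{thm}

\begin{proof}
Let $f:(H,N,\Gamma)\to(H',N',\Gamma')$ be a morphism. The homomorphism $\alpha'\wt f$ has zero differential on the connected group $\wt N=\ker\alpha$. So it induces an ld homomorphism $f_A:\wt A\to\wt{A'}$. We have $f_A(\Lambda)\subseteq\alpha'(\Gamma')\subseteq\cV_{\Lambda'}$, and Lemma \ref{L:hull} gives $f_A(\cV_\Lambda)\subseteq\cV_{\Lambda'}$. Hence $\wt f(\cW)\subseteq\cW'$, and $\wt f$ induces a $k$-definable homomorphism $\cW/\Gamma\to\cW'/\Gamma'$ with differential $f$. This defines a faithful functor.

To see that it is full, let $u:\cW/\Gamma\to\cW'/\Gamma'$ be a $k$-definable homomorphism. By Lemma \ref{L:lattice} it lifts to an ld homomorphism $\cW\to\cW'$ taking $\Gamma$ into $\Gamma'$. By Lemma \ref{L:alg}, $f=du$ is algebraic and the lift is $\wt f|_\cW$. The group $\alpha'\wt f(B^+)$ is a definable subgroup of $\cV_{\Lambda'}$, so it is trivial by Lemma \ref{L:st}(i). Thus $f(\fr b)\subseteq\fr n'$. Also $f([\fr h,\fr h])\subseteq[\fr h',\fr h']\subseteq\fr n'$. So $f$ is a morphism, and it induces $u$.

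Essential surjectivity is Proposition \ref{P:surj}.
\end{proof}

\begin{ex}\label{E:data}
(i) The group $[0,1)$ with addition modulo $1$ is $G(\mathbb G_a,0,\ZZ)$. Here $\cW$ is the group of finite elements of $R$.

(ii) If $\Gamma$ has index two in $\pi_1(\mathrm{SL}_2(R))$, then $G(\mathrm{SL}_2,\mathrm{SL}_2,\Gamma)$ is the double cover of $\mathrm{SL}_2(R)$.

(iii) Let $H=\mathrm{SL}_2\times\mathrm{SO}_2$ and $N=\mathrm{SL}_2$. Let $z$ generate $\pi_1(\mathrm{SL}_2(R))$, let $a\in\wt{\mathrm{SO}_2}(k)$, and let $\Gamma$ be generated by $\pi_1(\mathrm{SO}_2(R))$ and $(z,a)$. If the image of $a$ in $\mathrm{SO}_2(k)$ has infinite order, we obtain the groups of \cite[Example 2.10]{CP12}.
\end{ex}

\section{Nash structures on quotients of covers of real algebraic groups}\label{S:6}

\textit{In this section $k=\RR$.} Let $H$ be a connected algebraic group over $\RR$, and $\Gamma$ a discrete central subgroup of the Lie group $\wt H(\RR)$. A \emph{compatible Nash structure} on $\wt H(\RR)/\Gamma$ is a Nash group structure on this Lie group for which the local isomorphism with $H(\RR)$ is semialgebraic near the identity. Two such structures are identified if the identity map between them is semialgebraic.

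Let $U=[H,\Rad H]$, and let $M$ be the largest connected normal split subgroup of $H$. Then $U\subseteq M\subseteq\Rad H$.

\begin{thm}\label{T:nash}
The group $\wt H(\RR)/\Gamma$ has a compatible Nash structure if and only if
\begin{enumerate}[(i)]
\item $\Gamma$ maps injectively onto a discrete subgroup of $\wt H(\RR)/U^+(\RR)$, and
\item the image of $\Gamma$ in the center of $\wt H(\RR)/M^+(\RR)$ is cocompact.
\end{enumerate}
The compatible Nash structures correspond bijectively to the connected algebraic groups $B$ with $U\subseteq B\subseteq M$ such that $\Gamma$ maps isomorphically onto a discrete cocompact subgroup of the center of $\wt H(\RR)/B^+(\RR)$.
\end{thm}

\begin{proof}
Given a compatible structure, apply Theorem \ref{T:embed} and Proposition \ref{P:surj} to its local isomorphism with $H(\RR)$. This gives a datum $(H,N,\Gamma)$ with the given $H$ and $\Gamma$. Conversely, any datum $(H,N,\Gamma)$ has $\cW(\RR)=\wt H(\RR)$ by Proposition \ref{P:lattices}(iii), so it defines a compatible structure. By Theorem \ref{T:class}, distinct subgroups $N$ give distinct structures.

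For a connected normal split subgroup $B$, the algebra $\fr h/\fr b$ is reductive if and only if $U\subseteq B$. Every connected subgroup between $U$ and $M$ is normal and split. So $N\mapsto\Rad N$ and $B\mapsto B[H,H]$ are inverse bijections between the pairs $(H,N)$ and the connected groups $B$ with $U\subseteq B\subseteq M$.

Put $\fr v=\fr h/[\fr h,\fr h]$, a real vector space, and let $\bar{\fr b}$ and $\bar{\fr m}$ be the images of $\fr b$ and $\fr m$ in $\fr v$. By \eqref{E:seq}, the center of $\wt H(\RR)/B^+(\RR)$ is $Z(\wt S)\times\fr v/\bar{\fr b}$, and $Z(\wt S)$ is discrete. By Proposition \ref{P:lattices}(iii), the triple $(H,B[H,H],\Gamma)$ is a datum if and only if
\begin{itemize}
\item[$(*)$] $\sigma(\Gamma)$ has finite index in $Z(\wt S)$, and $\Gamma_0=\Gamma\cap\ker\sigma$ maps isomorphically onto a discrete cocompact subgroup of $\fr v/\bar{\fr b}$.
\end{itemize}
This is the condition on $B$ in the last sentence of the theorem.

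Let $\fr w\subseteq\fr v$ be the real span of the image of $\Gamma_0$. Condition (i) says that $\Gamma_0$ embeds discretely in $\fr v$. Condition (ii) says that $\sigma(\Gamma)$ has finite index in $Z(\wt S)$ and that $\fr w+\bar{\fr m}=\fr v$. Hence $(*)$ is equivalent to the conjunction of (i), (ii) and $\fr v=\fr w\oplus\bar{\fr b}$.

It remains to find such a $B$ when $\fr w+\bar{\fr m}=\fr v$. The group $M/U$ is commutative and split, so it is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Their Lie algebras are lines that span $\bar{\fr m}$, and some of these lines form a direct complement to $\fr w$. Let $B/U$ be the product of the corresponding factors.
\end{proof}

For commutative $H$, condition (i) is automatic and condition (ii) is the criterion of \cite{BCH}.

\section{Local homomorphisms whose domain contains \texorpdfstring{$G^{00}$}{G00}}\label{S:7}

A \emph{definable linear Levi subgroup} of $G$ is a connected definable subgroup that embeds definably in some $\mathrm{GL}_m(R)$ and whose Lie algebra is a Levi subalgebra of $\fr g$. In general Levi subgroups are only locally definable \cite{CP13}.

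\begin{thm}\label{T:G00}
For a connected group $G$ definable in $R$ the following are equivalent.
\begin{enumerate}[(i)]
\item There are a connected $R$-algebraic group $H$ with $\dim H=\dim G$, a definable set $X$ with $G^{00}\subseteq X\subseteq G$, and a definable homeomorphism $\phi:X\to\phi(X)\subseteq H(R)$ such that $\phi$ and $\phi^{-1}$ are local homomorphisms.
\item $G$ has a definable linear Levi subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a Levi subalgebra $\fr l\subseteq\fr g$, and let $L$ be the simply connected semisimple algebraic group with Lie algebra $\fr l$. Enlarge $k$ to contain all parameters, and take $H$ as in Theorem \ref{T:embed}. The inclusion $\fr l\subseteq\fr h$ integrates to a homomorphism $L\to H$, and $\Rad H\rtimes L\to H$ is an isogeny. So we may assume that $H=\Rad H\rtimes L$.

Write $G=G(H,N,\Gamma)$ by Proposition \ref{P:surj}, with maps $p:\cW\to G$ and $q:\wt H\to H^+$. Now $S=L$, and $\wt L\to\wt H$ is a section of $\sigma$. Its image lies in $\ker\alpha\subseteq\cW$, and we identify $\wt L$ with that image. Let $\Pi=\ker(\wt L\to L^+)=\wt L\cap\ker q$. The theorem follows from the next three claims.

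\begin{claim}\label{C:levi}
$\fr l$ is the Lie algebra of a definable linear Levi subgroup if and only if $\Pi\subseteq\Gamma$.
\end{claim}

\begin{proof}
If $\Pi\subseteq\Gamma$, then $p(\wt L)\cong L^+/F$ for a finite central subgroup $F$. This group is definable, and it embeds in the $R$-points of the linear group $L/F$.

Conversely, a definable linear Levi subgroup with Lie algebra $\fr l$ is definably isomorphic to $L_1^+$, where $L_1$ is its Zariski closure in $\mathrm{GL}_m$. The isogeny $L\to L_1$ gives a definable homomorphism $L^+\to G$ whose differential is the inclusion of $\fr l$. By Fact \ref{F:ld}(ii), $p|_{\wt L}$ factors through it. So $\Pi\subseteq\Gamma$.
\end{proof}

\begin{claim}
If {\rm(i)} holds, then $\Pi\subseteq\Gamma$.
\end{claim}

\begin{proof}
Let $\phi:X\to H'(R)$ witness (i). Write $L=L_c\times L_n$, where $L_c$ is the product of the anisotropic almost simple factors and $L_n$ is the product of the others. The group $L_c$ has a model over the real algebraic numbers, and the compact real form of a simply connected group is simply connected. So $L_c^+$ is simply connected, and $\Pi\subseteq\wt{L_n}$.

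The group $G/G^{00}$ has bounded cardinality. By Fact \ref{F:ss}, $\wt{L_n}/Z(\wt{L_n})$ is a finite product of simple groups of unbounded cardinality. So the kernel of $\wt{L_n}\to G/G^{00}$, together with the center, generates $\wt{L_n}$. As $\wt{L_n}$ is perfect, that kernel is all of $\wt{L_n}$. Thus $p(\wt{L_n})\subseteq G^{00}\subseteq X$, and $\phi p:\wt{L_n}\to H'(R)$ is an ld homomorphism.

Its differential takes values in the Lie algebra of the linear group $[H',H']$. Since $L_n$ is simply connected, this differential integrates to an algebraic homomorphism $L_n\to H'$. By Fact \ref{F:ld}(ii), $\phi p$ factors through $L_n^+$, so it kills $\Pi$. As $\phi$ is injective, $p(\Pi)=1$.
\end{proof}

\begin{claim}
If $\Pi\subseteq\Gamma$, then {\rm(i)} holds.
\end{claim}

\begin{proof}
Consider $\st:\cV_\Lambda\to\RR^d$, and let $Y_0\subseteq\cV_\Lambda$ be a definable set containing the preimage of the unit ball. Then $\ker(\st)=\{x:mx\in Y_0\text{ for all }m\ge1\}$ is type-definable. Let $P=\alpha^{-1}(\ker\st)$, a subgroup of bounded index in $\cW$. We have $P=P_0\rtimes\wt L$, where $P_0=P\cap\ker\sigma$ is an extension of $\ker(\st)$ by $B^+$. So $P_0$ is torsion-free and type-definable. Hence $P/\Pi=P_0\rtimes L^+$ is a type-definable subgroup of $\cW/\Pi$.

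Every central element $xl$ of finite order in $P_0\rtimes L^+$ lies in $L^+$. Indeed, $l$ has finite order and commutes with $xl$, so $x$ has finite order and is trivial.

The groups $\Gamma$ and $\ker q$ are discrete, central, and contain $\Pi$. So $(\Gamma\cap P)/\Pi$ and $(\ker q\cap P)/\Pi$ are finite central subgroups of $P/\Pi$, and therefore lie in $L^+$. Since $L^+$ embeds in $H^+$, it follows that $\ker q\cap P=\Pi$.

The finite group $F=q(\Gamma\cap P)$ is central in $H^+$, and hence in $H$. Put $H'=H/F$, and let $q':\cW\to H'(R)$ be induced by $q$. Then
\[
\ker q'\cap P=(\Gamma\cap P)(\ker q\cap P)=\Gamma\cap P=\ker p\cap P .
\]
So $p$ and $q'$ induce ld homomorphisms on $\cU=\cW/(\Gamma\cap P)$. Both have bijective differential and discrete kernel, and both are injective on the type-definable subgroup $\bar P=P/(\Gamma\cap P)$.

Write $\bar P$ as the intersection of a decreasing sequence of symmetric definable sets $Y_i$, $i\ge1$, with $Y_{i+1}Y_{i+1}\subseteq Y_i$. As $\bar P$ has bounded index, each $Y_i$ has nonempty interior. So each $Y_i$ is a neighborhood of $\bar P$. Since the two kernels are discrete, there is $i$ such that $Y_iY_iY_i$ meets both of them trivially. Let $Y$ be the interior of $Y_i$, and put
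\[
X=p(Y),\qquad\phi=q'\circ(p|_Y)^{-1}.
\]
Then $\phi$ is a definable homeomorphism between open sets. For $x,y,z\in Y$, each of the equations $p(x)p(y)=p(z)$ and $q'(x)q'(y)=q'(z)$ is equivalent to $xy=z$. So $\phi$ and $\phi^{-1}$ are local homomorphisms. Finally, $p(\bar P)$ is a type-definable subgroup of bounded index in $G$, so $G^{00}\subseteq p(\bar P)\subseteq X$.
\end{proof}

This completes the proof of Theorem \ref{T:G00}.
\end{proof}

\begin{rem}
If $G$ is definably compact, or more generally an extension of a definably compact group by a torsion-free group, then $L$ is anisotropic and $\Pi=1$. These extensions are the definably amenable groups \cite{CP12}, so Theorem \ref{T:G00} contains \cite[Thm. 5.1]{Ba17} and its extension to that class. For the groups of Examples \ref{E:data}(ii) and (iii) we have $\Pi\not\subseteq\Gamma$, so no such local isomorphism exists. For those groups the passage to the universal cover in Theorem \ref{T:embed} cannot be avoided.
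\end{rem}

\end{document}
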